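# Sub-Riemannian Ricci comparison across levels and without equiregularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ricci comparison theorem of Barilari and Rizzi bounds the first conjugate time of an ample, equiregular geodesic by averaging curvature over one level of its Young diagram. We show that one can average over all levels at once, with arbitrary nonnegative weights. For the traces over whole columns, equiregularity need not be assumed. An analytic example shows that the original theorem is false without it. We determine the optimal bound on the conjugate time under any convex curvature condition, and we decide exactly which column bounds make it finite. Applications include a Bonnet–Myers theorem with no equiregularity hypothesis and an asymptotically sharp diameter bound for Sasakian manifolds.

## 1. Introduction

### Setting

Let $M$ be a smooth connected sub-Riemannian manifold of dimension $n$, with bracket-generating distribution $\mathcal D$ of rank $k\ge2$ and Hamiltonian $H$. A *geodesic* is the projection $\gamma=\pi\circ\lambda$ of an integral curve of $\vec H$. Unless stated otherwise it has unit speed, that is, $H=1/2$. Its first conjugate time is $t_c(\gamma)$.

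Let $\mathsf T$ be a local horizontal extension of $\dot\gamma$. The flag of $\gamma$ is
$$\mathcal F^i(t)=\operatorname{span}\{\mathcal L_{\mathsf T}^jY|_{\gamma(t)}: Y \text{ horizontal},\ j<i\}.$$
The geodesic is *ample at $t$* if $\mathcal F^i(t)=T_{\gamma(t)}M$ for some $i$. We call $t$ *regular* if, in addition, all $\dim\mathcal F^i$ are constant near $t$. Thus "ample and equiregular" means that every time is regular.

On an interval of regular times, $\gamma$ has a Young diagram $D$, whose $i$-th column has $\dim\mathcal F^i-\dim\mathcal F^{i-1}$ boxes. Its rows $a=0,\dots,k-1$ have lengths $n_a$. Row $0$ has length one and represents the direction of motion. A *level* is the set of all rows of one length. The Zelenko–Li curvature [ZL] is a symmetric matrix $R(t)=(R_{ai,bj}(t))$ indexed by the boxes. It is defined only at regular times.

For $\kappa\in\mathbb R^m$, let $t_c(\kappa)$ be the first conjugate time of the linear-quadratic model of [BR16] with one row of length $m$ and curvature $\operatorname{diag}(\kappa)$. By Lemma 7 below, it is the least $T$ for which some nonzero $g\in H_0^m(0,T)$ satisfies
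$$\int_0^T|g^{(m)}|^2\le\sum_{i=1}^m\kappa_i\int_0^T|g^{(m-i)}|^2. \tag{1}$$
By Plancherel's theorem, it is finite exactly when $\sum_i\kappa_iz^i>1$ for some $z>0$ (compare [ARS]). For $c>0$ one has $t_c(c)=\pi/\sqrt c$ and $t_c(c,0)=2\pi/\sqrt c$.

### Previous results

The main theorem of [BR16] is the following.

> Let $\gamma$ be ample and equiregular, and let $\alpha$ be a level with $r$ rows of length $m$. If $\sum_{a\in\alpha}R_{ai,ai}\ge r\kappa_i$ for $i=1,\dots,m$, then $t_c(\gamma)\le t_c(\kappa)$.

The authors write that averaging among rows of the same length is "the best we can do" [BR16, §5]. The theorem was made explicit for contact and fat structures in [ABR17, RS]. The strongest general versions I know are those of Barilari–Rizzi [BR20] and Grong [G]. They discard row $0$, but they still assume equiregularity and bounds on individual levels.

For Sasakian manifolds of dimension $2d+1$, diameter bounds are known under a bound $\operatorname{Ric}^T\ge\rho>0$ on the full transverse (Tanaka–Webster) Ricci curvature. Nitta and Sekiya [NS] proved that the sub-Riemannian diameter is at most $\pi\sqrt{(8d-4)/\rho}$. Lee [L] combined the Riccati equations of the two Sasakian levels. These two arguments are precursors of the averaging used here. Baudoin and Garofalo [BG] obtain diameter bounds for structures with transverse symmetries by heat semigroup methods.

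### New results

A *weight* is a function $w:\{1,2,\dots\}\to[0,\infty)$. Put $w_a=w(n_a)$ and
$$W=\sum_{a\ge1}w_a,\qquad \operatorname{Ric}^w_i=\sum_{a\ge1,\ n_a\ge i}w_aR_{ai,ai}.$$
We call $w$ *balanced* if $w(2)=w(3)=\dots>0$. For $w\equiv1$ we have $W=k-1$, and $\operatorname{Ric}_i:=\operatorname{Ric}_i^w$ is the trace of $R$ over the whole $i$-th column. In particular, $\operatorname{Ric}_1$ is its trace over $\mathcal D$. Our hypothesis at a regular time is:

**(H)** $W>0$, all rows of positive weight have length at most $m$, and $\operatorname{Ric}_i^w\ge W\kappa_i$ for $i=1,\dots,m$.

**Theorem 1 (comparison).** Let $T=t_c(\kappa)<\infty$, and let $\gamma:[0,T]\to M$ be a geodesic satisfying (H) at every regular time. Assume either that

- (a) $\gamma$ is ample and equiregular, or that
- (b) $w$ is balanced and $\gamma$ is ample at one time at least.

Then every time is regular and $t_c(\gamma)\le t_c(\kappa)$. If equality holds, then $\operatorname{Ric}_i^w\equiv W\kappa_i$ for all $i$.

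The known theorem is case (a) with $w$ supported on a single length. If a geodesic is nowhere ample, its curvature is nowhere defined, so (b) asks for the least possible regularity. Taking $w(1)=0$ in (b) also removes equiregularity from the known theorem whenever the level in question is the only one of length at least two. This covers, for example, the long level of every rank-two structure.

We next find the optimal constant. Fix a diagram $D$. A curve $x=(x_{ai})\in H^1([0,T];\mathbb R^n)$ is *admissible* if $\dot x_{a,i+1}=x_{ai}$ for $i<n_a$. Let $\mathcal H_T$ be the Hilbert space of admissible curves vanishing at $0$ and $T$, with $\|x\|^2=\sum_a\int\dot x_{a1}^2$. A *test system* is a sequence $(x^j)$ in $\mathcal H_T$ with $E:=\sum_j\|x^j\|^2<\infty$. Its Gram matrix is $y(t)=\sum_jx^j(t)x^j(t)^*$.

Let $\mathcal K$ be a nonempty convex set of curvature matrices for $D$, as defined in §2. Put $h(y)=\inf_{R\in\mathcal K}\operatorname{tr}(Ry)\in[-\infty,\infty)$ and
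$$\tau(\mathcal K)=\inf\Big\{T>0:\ \text{some test system on }[0,T]\text{ has } 0<E\le\int_0^Th(y(t))\,dt\Big\}.$$

**Theorem 2 (optimal constant).** We have $\tau(\mathcal K)=\sup t_c(\gamma)$. The supremum is over all sub-Riemannian manifolds and all ample, equiregular geodesics $\gamma:[0,\infty)\to M$ with diagram $D$ such that, in some canonical frame, $R(t)\in\mathcal K$ for all $t$.

**Theorem 3 (column bounds).** Fix $D$ and a weight with $W>0$. Let $m$ be the greatest length of a row of positive weight.

- (a) For the condition $\operatorname{Ric}_i^w\ge K_i$, $1\le i\le m$, one has $\tau=\infty$ if and only if
$$W-\sum_{i=1}^mK_iz^i=\sum_{a\ge1}w_aP_a(z) \tag{2}$$
for some polynomials with $\deg P_a\le n_a$, $P_a(0)=1$ and $P_a\ge0$ on $[0,\infty)$.
- (b) Every consistent system of fewer than $m$ linear inequalities on $\operatorname{Ric}^w_1,\dots,\operatorname{Ric}^w_m$ has $\tau=\infty$. So one cannot go on to average across columns.
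- (c) Suppose that, besides row $0$, the diagram consists of $r_1\geq 0$ rows of length one and $r_2\ge1$ rows of length two. For the condition $\operatorname{Ric}_1\ge K>0$, $\operatorname{Ric}_2\ge0$,
$$r_1+4r_2\ \le\ \frac{K\tau^2}{\pi^2}\ \le\ r_1+\Big(1+\frac{3\pi^2}{4}\Big)r_2 .$$

Call a unit covector *regular* if $0$ is a regular time of its geodesic. The regular covectors always contain an open dense subset of $\{H=1/2\}$; see [ABR18, §5.2] and [BR17, §5.1].

**Theorem 4 (Bonnet–Myers).** Let $M$ be complete and $w$ balanced. Suppose that (H) holds on a set $\mathcal U$ of regular covectors that is open and dense in $\{H=1/2\}$. Let $\tau_*$ be the largest of the optimal constants for (H) over the diagrams occurring in $\mathcal U$. Then
$$\operatorname{diam}M\le\tau_*\le t_c(\kappa).$$
If $\tau_*<\infty$, then $M$ is compact and $\pi_1(M)$ is finite.

Neither condition $(\star)$ of [BR16] nor the equiregularity part of condition $(*)$ of [G] is assumed.

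**Corollary 5.** A complete Sasakian manifold of dimension $2d+1$ with $\operatorname{Ric}^T\ge\rho>0$ has sub-Riemannian diameter at most
$$\pi\sqrt{\frac{2d-1+3\pi^2/4}{\rho}}<\pi\sqrt{\frac{2d+6.41}{\rho}} .$$

This improves the numerator $8d-4$ of [NS] for every $d\ge2$. The round sphere has $\rho=2d+2$ and diameter $\pi$, so no numerator below $2d+2$ is possible. The bound is therefore asymptotically sharp. I do not claim that it is sharp for fixed $d$.

Finally, some restriction on the weight is necessary in Theorem 1(b).

**Theorem 6.** There is a real-analytic structure of rank three on $\mathbb R^6$ with a geodesic $\gamma:\mathbb R\to\mathbb R^6$ such that:

- $\gamma$ is ample at all times and has no conjugate points;
- its regular times are $\mathbb R\setminus\pi\mathbb Z$, where its rows have lengths $3,2,1$;
- at all regular times, the level of length two has Ricci curvatures $(1,0)$.

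Since $t_c(1,0)=2\pi$, the theorem of [BR16] does not extend to ample geodesics that are not equiregular.

## 2. Preliminaries

### Quoted results

Define matrices $A$ and $B$ by $(Ax)_{a1}=0$, $(Ax)_{a,i+1}=x_{ai}$ and $(Bu)_{ai}=\delta_{i1}u_a$. A Jacobi field is a vector field along $\lambda$ that is invariant under the flow of $\vec H$.

**(F1)** ([ZL]; see [BR17].) On an interval of regular times there is a Darboux frame $\{E_{ai},F_{ai}\}$ along $\lambda$, with the $E_{ai}$ vertical, in which the Jacobi fields $\sum (p_{ai}E_{ai}+x_{ai}F_{ai})$ solve
$$\dot x=Ax+BB^*p,\qquad \dot p=-A^*p-R(t)x, \tag{3}$$
with $R(t)$ symmetric and *normal*. Such frames are called canonical. They are unique up to a constant orthogonal transformation of each level.

Normality is a system of linear conditions. We need only that diagonal matrices are normal, and that normal matrices satisfy $R_{ai,aj}=0$ for $i\ne j$.

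The vectors $X_{ai}=\pi_*F_{ai}$ form a frame along $\gamma$, and the $X_{a1}$ form an orthonormal frame of $\mathcal D$. We may and do take $E_{01}$ to be the Euler field and $F_{01}=\vec H$ [BR17, §5.1]. Then the $X_{01}$-component of a vector $Z$ is $\lambda(Z)$, and $R_{01,bj}=0$. A *curvature matrix* means a normal symmetric matrix with this last property.

**(F2)** ([ABB, Ch. 8], [ABR18].) A geodesic that is ample at all times has no abnormal segments, and it is not minimizing beyond its first conjugate time.

**(F3)** ([A]; see [ABB, Ch. 11].) If $M$ is complete, each $T_x^*M$ contains an open set $O_x$ that the exponential map sends diffeomorphically onto an open dense subset of $M$, and whose geodesics minimize on $[0,1]$.

### The index form

A curve $x$ is admissible exactly when $\dot x=Ax+Bu$, where $u_a=\dot x_{a1}$. Put
$$I(x)=\int(|u|^2-x^*Rx)\,dt.$$
An admissible curve is determined by the functions $f_a=x_{an_a}$, through $x_{ai}=f_a^{(n_a-i)}$. Hence $\mathcal H_T\cong\bigoplus_aH_0^{n_a}(0,T)$.

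Take a Lagrangian space of Jacobi fields that is transverse to the vertical on some interval. A basis of it projects to a smooth frame $U=(U_1,\dots,U_n)$ along $\gamma$. For a field $Z=Uz(t)$ along $\gamma$, write $Z'=U\dot z$. This derivative is defined at non-regular times too.

At regular times, let $P,N$ be the matrices of $p$- and $x$-components of the basis. Then $U=XN$, the matrix $V=PN^{-1}$ is symmetric, and (3) gives
$$\dot N=(A+BB^*V)N,\qquad \dot V+A^*V+VA+R+VBB^*V=0. \tag{4}$$
Consequently
$$(Xx)'=X(\dot x-Ax-BB^*Vx). \tag{5}$$
So $x$ is admissible if and only if $Z=Xx$ has $Z'\in\mathcal D$, and then $|Z'|=|u-B^*Vx|$. Differentiating $x^*Vx$ with (4) gives the classical identity
$$I(x)=\big[x^*Vx\big]_{t_1}^{t_2}+\int_{t_1}^{t_2}|Z'|^2\,dt \tag{6}$$
for admissible $x$ on an interval $[t_1,t_2]$ of regular times.

**Lemma 7.** System (3) on $[0,T]$ has no conjugate time in $(0,T]$ if and only if $I>0$ on $\mathcal H_T\setminus\{0\}$. If it has none in $(0,T)$, then $I\ge0$ on $\mathcal H_T$.

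*Proof.* Let $(p,x)\neq0$ solve (3) with $x(0)=x(t_1)=0$, where $0<t_1\le T$. Then $x\not\equiv0$ on $[0,t_1]$, since otherwise $p_{a1}=0$ and $p_{a,i+1}=-\dot p_{ai}=0$. The extension of $x|_{[0,t_1]}$ by zero has $I=[p^*x]_0^{t_1}=0$.

Suppose there is no conjugate time in $(0,T)$. Apply (6) to the Jacobi fields that are vertical at $0$. It gives $I\ge0$ for curves compactly supported in $(0,T)$, hence on $\mathcal H_T$ by density.

If $T$ is not conjugate either, the same approximation gives $I(x)\ge\int_\varepsilon^T|u-B^*Vx|^2$ for every $\varepsilon>0$. So $I(x)=0$ implies $\dot x=(A+BB^*V)x$ on $(0,T]$. Since $x(T)=0$, we get $x=0$. ∎

### Summing rows of different lengths

By normality, the index form of the admissible curve supported on row $a$ with $x_{an_a}=f$ is
$$q_a(f)=\int\Big(|f^{(n_a)}|^2-\sum_{i=1}^{n_a}R_{ai,ai}|f^{(n_a-i)}|^2\Big)dt.$$
Suppose all rows of positive weight have length at most $m$. Take one function $g\in H^m$ and use $f=g^{(m-n_a)}$ in row $a$. Then $x_{ai}=g^{(m-i)}$ depends only on the column. Summing over the rows $a\ge1$ of positive weight gives
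$$\sum_aw_a\,q_a\big(g^{(m-n_a)}\big)=W\int|g^{(m)}|^2-\sum_{i=1}^m\int\operatorname{Ric}^w_i\,|g^{(m-i)}|^2. \tag{7}$$

## 3. Lower curvature bounds force equiregularity

**Proposition 8.** Let $w$ be balanced, and let $\gamma$ be a geodesic that is ample at some time. If all $\operatorname{Ric}_i^w$ are bounded below on the set of regular times, then every time is regular.

*Proof.* The main point is the following claim.

*Claim.* Let $J$ be an open interval of regular times, and let $t_0$ be an endpoint of $J$ in the domain of $\gamma$. Then $\dim\mathcal F^i(t_0)\ge\dim\mathcal F^i(t)$ for all $i$ and all $t\in J$.

Choose a Lagrangian space of Jacobi fields transverse to the vertical at $t_0$. Shrink $J$ towards $t_0$ so that it is bounded and transversality holds on $\bar J$. Then $U$ is a smooth frame on $\bar J$, while $X,N,V$ are defined on $J$.

*Step 1: the derivative $'$ generates the flag.* Each $U_j$ is the variation field of a family of horizontal curves $\dot\gamma_s=\sum_c u_c^sY_c(\gamma_s)$, where $(Y_c)$ is a local horizontal frame. Write $\mathsf T=\sum_c\theta_cY_c$. Differentiating in $s$ gives
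$$\mathcal L_{\mathsf T}U_j=\sum_c\big(\partial_su^s_c|_{s=0}-d\theta_c(U_j)\big)Y_c\in\mathcal D .$$
Hence $\mathcal L_{\mathsf T}Z-Z'$ is horizontal for every field $Z$ along $\gamma$. Fix a smooth orthonormal frame $(b_c)$ of $\mathcal D$ along $\gamma|_{\bar J}$. By induction on $i$,
$$\mathcal F^i(t)=\operatorname{span}\{b_c^{(j)}(t):j<i\}\qquad(t\in\bar J), \tag{8}$$
where the derivatives are taken with $'$. On $J$, formula (5) gives
$$X_{ai}'=-X_{a,i+1}-\sum_bV_{b1,ai}X_{b1},\qquad X_{a,n_a+1}:=0. \tag{9}$$
In particular, $\mathcal F^i=\operatorname{span}\{X_{aj}:j\le i\}$ on $J$.

*Step 2: $\det N$ is bounded near $t_0$.* By (4),
$$\frac{d}{dt}\log|\det N|=\sum_{a\ge0}V_{a1,a1}. \tag{10}$$

The rows of length one contribute bounded terms. Indeed, let $G(t)$ be the matrix, in the frame $U$, of a smooth inner product along $\gamma|_{\bar J}$ extending the metric of $\mathcal D$. If $n_a=1$, write $X_{a1}=Uz$. Differentiating $z^*Gz=1$ and using (9) gives $2V_{a1,a1}=z^*\dot Gz$, which is bounded.

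Suppose $t_0$ is the right endpoint of $J$, and let $m$ be the number of columns on $J$. Choose $\delta>0$ with $[t_0-2\delta,t_0)\subset J$. Choose $g\in C^\infty([-\delta,0])$ vanishing near $-\delta$, with $g^{(j)}(0)=0$ for $j<m-1$ and $g^{(m-1)}(0)=1$.

For $t\in[t_0-\delta,t_0)$, consider the curve on $[t-\delta,t]$ supported on row $a$ with $x_{ai}(s)=g^{(m-i)}(s-t)$. It starts at $0$ and ends at the coordinate vector $e_{a1}$. By (6), its index form is at least $V_{a1,a1}(t)$. Summing with (7) and using the lower curvature bounds, we get
$$\sum_{a\ge1}w_aV_{a1,a1}(t)\le C,$$
with $C$ independent of $t$. Since $w$ is balanced and the rows of length one contribute bounded terms, (10) is bounded above. Hence $|\det N|$ is bounded as $t\uparrow t_0$.

If $t_0$ is the left endpoint, use curves on $[t,t+\delta]$ from $e_{a1}$ to $0$. Then (10) is bounded below, so $|\det N|$ is bounded as $t\downarrow t_0$.

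*Step 3: the flag does not collapse.* Write $X_{a1}=\sum_cO_{ca}(t)b_c$ with $O(t)$ orthogonal, and set
$$Z_{ai}(t)=\sum_cO_{ca}(t)\,b_c^{(i-1)}(t).$$
By (9) and the Leibniz rule, $Z_{ai}\equiv(-1)^{i-1}X_{ai}$ modulo $\mathcal F^{i-1}$. Computing determinants in the frame $U$, we obtain
$$|\det(Z_{ai})|=|\det(X_{ai})|=|\det N|^{-1}\ge c>0$$
near $t_0$. Choose $t_\nu\to t_0$ in $J$ such that $O(t_\nu)$ converges. The vectors $Z_{ai}(t_\nu)$ converge, and their limits are linearly independent. By (8), the limit of $Z_{aj}(t_\nu)$ lies in $\mathcal F^j(t_0)$. So $\dim\mathcal F^i(t_0)$ is at least the number of boxes in the first $i$ columns. This proves the claim.

*Conclusion.* Put $\Delta(t)=\sum_{i\ge1}(n-\dim\mathcal F^i(t))$. This is finite exactly when $\gamma$ is ample at $t$, so it has a finite minimum. Let $S$ be the set where the minimum is attained.

The functions $\dim\mathcal F^i$ are lower semicontinuous. Hence $S$ is relatively open and consists of regular times. By the claim, each component of $S$ contains those of its endpoints that lie in the domain of $\gamma$. Therefore $S$ is the whole domain. ∎

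## 4. Proof of Theorem 1

In case (b), Proposition 8 shows that every time is regular. So we may assume (a).

Let $g\in H_0^m(0,T)$ be the component $x_m$ of a nonzero solution of the model system with $x(0)=x(T)=0$. Then $g\neq0$, and equality holds in (1). For each row of positive weight, $g^{(m-n_a)}$ is a nonzero element of $H_0^{n_a}(0,T)$. By (7) and (H),
$$\sum_aw_a\,q_a\big(g^{(m-n_a)}\big)=-\sum_{i=1}^m\int_0^T(\operatorname{Ric}_i^w-W\kappa_i)\,|g^{(m-i)}|^2\le0. \tag{11}$$
So $I$ is not positive definite on $\mathcal H_T$, and Lemma 7 gives $t_c(\gamma)\le T$.

If $t_c(\gamma)=T$, then $I\ge0$ on $\mathcal H_T$, so every integral in (11) vanishes. Each $g^{(m-i)}$ is analytic and not identically zero. Hence $\operatorname{Ric}_i^w\equiv W\kappa_i$. ∎

## 5. The optimal constant

**Lemma 9 (realization).** Let $R(t)$, $t\in\mathbb R$, be a smooth family of curvature matrices for $D$. Some sub-Riemannian structure on $\mathbb R^n$ has an ample, equiregular geodesic with diagram $D$ and curvature $R(t)$.

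*Proof.* Use coordinates $s$ and $x=(x_{ai})_{a\ge1}$, and restrict $A,B,R$ to the rows $a\ge1$. Declare orthonormal the fields
$$Y_0=e^{x^*R(s)x/2}\,\big(\partial_s+Ax\cdot\partial_x\big),\qquad Y_a=\partial_{x_{a1}}\quad(a\ge1).$$
We have $[\partial_s+Ax\cdot\partial_x,\partial_{x_{ai}}]=-\partial_{x_{a,i+1}}$, read as $0$ when $i=n_a$. So the distribution is bracket generating, and the curve $\gamma(t)=(t,0)$ has diagram $D$ at all times.

Write covectors as $(1+p_0)\,ds+p^*dx$. Then
$$H=\tfrac12(1+p_0)^2+p^*Ax+\tfrac12|B^*p|^2+\tfrac12x^*R(s)x+O\big(|(p_0,p,x)|^3\big).$$
Thus $s=t$, $(p_0,p,x)=0$ is an integral curve of $\vec H$. Along it, the linearized flow in the coordinate frame is exactly (3). Since $R$ is normal, this frame is canonical by (F1). ∎

For example, take a row $a$ of length two and a row $b$ of length one besides row $0$. Let $R$ be diagonal, with $R_{a1,a1}=1+\psi(t)$, $R_{a2,a2}=0$ and $R_{b1,b1}=1-\psi(t)$. Theorem 1 gives $t_c\le2\pi$ for every $\psi$. For $\psi=2\sin t$, the single-level theorem gives no bound.

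**Proof of Theorem 2.** *Upper bound.* Suppose $R(t)\in\mathcal K$, and that a test system on $[0,T]$ has $0<E\le\int h(y)$. Then
$$\sum_jI(x^j)=E-\int\operatorname{tr}(Ry)\le0.$$
Some nonzero $x^j$ has $I(x^j)\le0$, so $t_c(\gamma)\le T$ by Lemma 7. Hence $t_c(\gamma)\le\tau(\mathcal K)$.

*Sharpness.* We use a minimax argument. Fix $0<T<\tau(\mathcal K)$. Let $\mathcal Y$ be the set of Gram matrices of test systems on $[0,T]$ with $E\le1$.

First, $\mathcal Y$ is convex and compact in the uniform norm. To see this, let $e_t:\mathcal H_T\to\mathbb R^n$ be evaluation at $t$. A test system defines a positive operator $S=\sum_j\langle\cdot,x^j\rangle x^j$ with $\operatorname{tr}S=E$ and $y(t)=e_tSe_t^*$. By the spectral theorem, every positive trace-class operator arises in this way. The set $\{S\ge0:\operatorname{tr}S\le1\}$ is convex and sequentially compact in the weak operator topology. So $\mathcal Y$ is convex and sequentially compact for pointwise convergence. It is also equicontinuous, because $\|e_t-e_s\|\le C|t-s|^{1/2}$. This proves compactness.

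Since $T<\tau(\mathcal K)$, every $y\in\mathcal Y$ satisfies $\int h(y)<1$. We claim that for each such $y$ there is a smooth $R_y:\mathbb R\to\mathcal K$ with $\int_0^T\operatorname{tr}(R_yy)<1$.

Take a dense sequence $(Q_j)$ in $\mathcal K$. By monotone convergence, $\int\min_{j\le j_0}\operatorname{tr}(Q_jy)<1$ for some $j_0$. Near each time, one fixed $Q_j$ attains this continuous minimum up to an arbitrarily small error. Gluing these matrices with a smooth partition of unity gives $R_y$, which takes values in $\mathcal K$ by convexity.

By compactness, there are finitely many smooth maps $R_1,\dots,R_L:\mathbb R\to\mathcal K$ such that the compact convex set
$$\Big\{\Big(\int_0^T\operatorname{tr}(R_ly)\Big)_{l\le L}:y\in\mathcal Y\Big\}\subset\mathbb R^L$$
is disjoint from $[1,\infty)^L$. A strictly separating linear functional, taken larger on the orthant, has coefficients $\theta_l\ge0$. Normalize them to have sum one. Then $R=\sum_l\theta_lR_l$ takes values in $\mathcal K$, and $\int\operatorname{tr}(Ry)<1$ for all $y\in\mathcal Y$.

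Taking $y=xx^*$ with $\|x\|=1$ shows that the index form of $R$ is positive definite on $\mathcal H_T$. By Lemmas 9 and 7, there is a geodesic with curvature $R$ and $t_c>T$. ∎

## 6. Proof of Theorem 3

**(a)** Suppose (2) holds. Define a constant diagonal matrix $R$ by $P_a(z)=1-\sum_iR_{ai,ai}z^i$ for $a\ge1$. Then $\operatorname{Ric}_i^w=K_i$. The form $q_a$ has Fourier symbol $\xi^{2n_a}P_a(\xi^{-2})$, which is positive almost everywhere. So $I$ is positive definite on every $\mathcal H_T$. Lemmas 7 and 9 and Theorem 2 give $\tau=\infty$.

Conversely, suppose $\tau=\infty$. By Theorem 2 and a time shift, for each $\nu\in\mathbb N$ there is a family $R^\nu(t)$ that satisfies the bounds and has positive definite index form on $[-\nu,2\nu]$. We will average it in time.

Consider only rows $a\ge1$ of positive weight. Write $\rho^\nu_{ai}=R^\nu_{ai,ai}$, and let $q_a^\nu$ be the corresponding forms, extended to complex functions. For $f\in C_c^\infty(\mathbb R)$, put $f_s=f(\cdot-s)$. Below, "bounded" means bounded uniformly in $s\in[0,\nu]$ and in large $\nu$.

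*Step 1: $q_a^\nu(f_s)$ is bounded for every $f\in C_c^\infty$.* It is nonnegative for large $\nu$. If the first $m-n_a$ moments of $f$ vanish, then $f=g^{(m-n_a)}$ with $g\in C_c^\infty$. In that case (7) gives an upper bound, since all terms on its left side are nonnegative.

For general $f$, choose $\tilde f\in C_c^\infty$ with support disjoint from that of $f$, such that these moments of $f+\tilde f$ vanish. Then
$$0\le q_a^\nu(f_s)\le q_a^\nu(f_s)+q_a^\nu(\tilde f_s)=q_a^\nu\big((f+\tilde f)_s\big).$$

*Step 2: $\int\rho_{ai}^\nu\psi_s$ is bounded for every $\psi\in C_c^\infty$.* Apply Step 1 to $f=\varphi e^{\mathrm i\xi t}$, with $\varphi\in C_c^\infty$ real. Then $q_a^\nu(f_s)$ is a polynomial in $\xi$ of degree at most $2n_a$. It is bounded for each real $\xi$, so its coefficients are bounded.

The coefficient of $\xi^{2(n_a-i)}$ is $-\int\rho^\nu_{ai}(\varphi^2)_s$, plus a constant, plus terms $\int\rho^\nu_{aj}\chi_s$ with $j<i$ and fixed $\chi\in C_c^\infty$. Every real test function is a difference of two squares of test functions. The assertion follows by induction on $i$.

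*Step 3: averaging.* The means
$$\mu^\nu_{ai}(\psi)=\frac1\nu\int_0^\nu\!\!\int\rho_{ai}^\nu\psi_s\,dt\,ds$$
are bounded by Step 2. If $\int\psi=0$, then $\psi=\dot\Psi$ with $\Psi\in C_c^\infty$, and
$$\mu_{ai}^\nu(\psi)=\frac1\nu\int\rho^\nu_{ai}(\Psi_0-\Psi_\nu)\longrightarrow0 .$$
So along a subsequence there are constants $\bar\rho_{ai}$ such that $\mu^\nu_{ai}(\psi)\to\bar\rho_{ai}\int\psi$ for all $\psi$. They satisfy $\sum_aw_a\bar\rho_{ai}\ge K_i$.

Averaging the inequalities $q_a^\nu(f_s)\ge0$ shows that the form with constant coefficients $\bar\rho_{ai}$ is nonnegative on $C_c^\infty(\mathbb R)$. By Plancherel's theorem, $P_a(z)=1-\sum_i\bar\rho_{ai}z^i$ is nonnegative on $[0,\infty)$.

With these $P_a$, the left side of (2) minus the right side has nonnegative coefficients and no constant term. Absorbing this difference into $w_aP_a$ for one row of length $m$ gives (2).

**(b)** The solution set of the inequalities contains a line $c+\mathbb Rv$ in $\mathbb R^m$, with $v\ne0$. So $\mathcal K$ contains the affine space of diagonal curvature matrices with $(\operatorname{Ric}_i^w)_i\in c+\mathbb Rv$. If $h(y)>-\infty$, then $R\mapsto\operatorname{tr}(Ry)$ is constant on this space. This means that there are numbers $\phi_i$ with
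$$y_{ai,ai}=w_a\phi_i\quad(a\ge1),\qquad \sum_{i=1}^m v_i\phi_i=0,$$
where the first expression is zero on rows of weight zero.

Take a test system with $\int h(y)>-\infty$. These relations then hold almost everywhere. Choose a row $a$ of length $m$, and consider the $\ell^2$-valued function $F=(x^j_{am})_j$. Since $|F^{(m-i)}|^2=y_{ai,ai}$, we have $\sum_iv_i|F^{(m-i)}|^2=0$.

Let $d=m-\min\{i:v_i\ne0\}$. Then $|F^{(d)}|^2\le C\sum_{j<d}|F^{(j)}|^2$. The initial data of $F$ vanish, so Gronwall's inequality gives $F=0$. Hence all $\phi_i$ vanish, and the system is supported on row $0$. It follows that $h(y)=0$. No test system satisfies $0<E\le\int h(y)$, so $\tau=\infty$.

**(c)** For the lower bound, put $c=K/(r_1+4r_2)$. Take $R$ constant and diagonal, equal to $c$ on the $r_1$ short rows and to $\operatorname{diag}(4c,0)$ on the long rows. Its first conjugate time is $\pi/\sqrt c$. Now apply Lemma 9 and Theorem 2.

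For the upper bound, define $\omega>0$ by $\omega^2\big(r_1+(1+3\pi^2/4)r_2\big)=K$. Put $T=\pi/\omega$ and
$$F(t)=\int_0^t\sin(\omega s)\,e^{\mathrm i\pi\cos\omega s}\,ds .$$
Then $F(T)=\omega^{-1}\int_{-1}^1e^{\mathrm i\pi u}\,du=0$, so $F\in H_0^2(0,T)$. Moreover $|\dot F|=\sin\omega t$, and
$$\int_0^T|\ddot F|^2=\omega^2\int_0^T(\cos^2\omega t+\pi^2\sin^4\omega t)\,dt=\frac{\omega^2T}{2}\Big(1+\frac{3\pi^2}4\Big).$$

Form a test system of curves that are each supported on a single row. For each short row take $f=\sin\omega t$. For each long row take two curves, with $f=\operatorname{Re}F$ and $f=\operatorname{Im}F$. Then $E=KT/2$. For $R\in\mathcal K$, normality gives
$$\operatorname{tr}(Ry)=\operatorname{Ric}_1\sin^2\omega t+\operatorname{Ric}_2|F|^2\ge K\sin^2\omega t.$$
So $\int h(y)\ge E$, and $\tau\le T$. ∎

## 7. Diameter bounds

**Proof of Theorem 4.** The inequality $\tau_*\le t_c(\kappa)$ follows from Theorems 1 and 2. We may assume $\tau_*<\infty$.

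The cone $\mathbb R_{>0}\,\mathcal U$ is open and dense in $T^*M$, and the flow of $\vec H$ is complete. Therefore
$$\mathcal G=\bigcap_{t\in\mathbb Q}e^{-t\vec H}(\mathbb R_{>0}\,\mathcal U)$$
is residual in $T^*M$.

Take a geodesic with initial covector in $\mathcal G$ and reparametrize it to unit speed. Its covector lies in $\mathcal U$ for a dense set of times. Near a regular time the diagram is constant and the curvature is continuous, so (H) holds at every regular time. By Proposition 8, every time is regular. By Theorem 2 and (F2), the geodesic does not minimize beyond length $\tau_*$.

By the Kuratowski–Ulam theorem, $\mathcal G\cap T_x^*M$ is dense in $T_x^*M$ for a dense set of points $x$. For such $x$, the set $\exp_x(O_x\cap\mathcal G)$ is dense in $M$ by (F3), and its points lie within distance $\tau_*$ of $x$. Continuity of the distance gives $\operatorname{diam}M\le\tau_*$.

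A complete bounded sub-Riemannian manifold is compact. The hypotheses pass to the universal cover, which is therefore compact too. Hence $\pi_1(M)$ is finite. ∎

**Proof of Corollary 5.** Every geodesic is ample and equiregular, with $r_1=2d-2$ and $r_2=1$. Let $h_0$ be the value of the covector on the Reeb field, normalized as in [LLZ]. The formulas of [LLZ, §3] give
$$\operatorname{Ric}_1=\operatorname{Ric}^T(\dot\gamma,\dot\gamma)+\Big(1+\frac{2d-2}{4}\Big)h_0^2\ge\rho,\qquad \operatorname{Ric}_2=0 .$$
Apply Theorem 4 with $w\equiv1$, together with Theorem 3(c). ∎

## 8. Proof of Theorem 6

On $\mathbb R^6$, use coordinates $(s,z_1,\dots,z_5)$ and write $\partial_j=\partial_{z_j}$. Declare orthonormal the fields
$$Y_0=\partial_s+z_2\partial_1-z_1\partial_2+(z_3\sin s-z_1)\partial_4+z_4\partial_5,\qquad Y_1=\partial_2,\qquad Y_2=\frac{\partial_3+\cos s\,\partial_2}{\sqrt2}.$$
On the graph of $ds$ we have $H=1/2$. This Lagrangian graph is therefore invariant under $\vec H$, and the flow on it projects to the flow of $Y_0$. So $\gamma(t)=(t,0)$ is a geodesic, with covector $ds$.

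*The flag.* We have
$$[Y_0,\partial_2]=-\partial_1,\quad [Y_0,\partial_3]=-\sin s\,\partial_4,\quad [Y_0,\partial_1]=\partial_2+\partial_4,\quad [Y_0,\partial_4]=-\partial_5 .$$
So the distribution is bracket generating. The dimensions of the flag of $\gamma$ are $(3,5,6)$ for $t\notin\pi\mathbb Z$, and $(3,4,5,6)$ for $t\in\pi\mathbb Z$. This gives ampleness, the regular times and the diagram.

*No conjugate points.* Write covectors as $(1+p_0)\,ds+\sum_j p_j\,dz_j$. In the linearized Hamiltonian system along $\gamma$, the pair $(\delta s,p_0)$ decouples, with $\frac{d}{dt}\delta s=p_0$ and $\dot p_0=0$. It produces no conjugate times. The other variables satisfy
$$\frac d{dt}\sum_{j=1}^5p_jz_j=p_2^2+\tfrac12(p_3+p_2\cos t)^2,\qquad \dot p_2=-p_1,\quad \dot p_1=p_2+p_4,\quad \dot p_4=-p_5 .$$
If $z$ vanishes at two distinct times, then $p_2=p_3=0$ between them. The last three equations give $p_1=p_4=p_5=0$. So the solution is zero, and there are no conjugate points.

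*The curvature.* Fix a component $J$ of $\mathbb R\setminus\pi\mathbb Z$. Let $a$ and $b$ be the rows of lengths three and two. Use the Lagrangian space of Jacobi fields tangent to the graph of $ds$. For this choice, $Z'=\mathcal L_{Y_0}Z$.

For real $f\in C_c^\infty(J)$, put $g=f/\sin t$ and $Z=f\partial_1+\dot f\partial_2+g\partial_3$. The brackets above give
$$Z'=(\ddot f+f)\partial_2+\dot g\,\partial_3=(\ddot f+f-\dot g\cos t)\,Y_1+\sqrt2\,\dot g\,Y_2 .$$
So the canonical components $x$ of $Z$ form an admissible curve.

We have $x_{01}=ds(Z)=0$. Since $Z\in\mathcal F^2$, we also have $x_{a3}=0$, and by admissibility all of row $a$ vanishes. Finally, $Z\equiv f\partial_1$ modulo $\mathcal D$, so $x_{b2}=cf$ for a smooth function $c$ independent of $f$.

Put $\eta=\dot g\sin t$. Then $\ddot f+f=\dot\eta+\eta\cot t$, and (6) gives
$$q_b(cf)=\int|Z'|^2=\int(\dot\eta^2+2\dot g^2).$$
Integration by parts gives
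$$\int(\ddot f+f)^2=\int\big(\dot\eta^2+(1+\cos^2t)\,\dot g^2\big),\qquad \int(\dot f^2-f^2)=\int\dot g^2\sin^2t .$$
Adding these two identities, we obtain
$$q_b(cf)=\int(\ddot f^2-\dot f^2)\qquad\text{for all } f\in C_c^\infty(J).$$
The self-adjoint differential operators of the two forms must coincide. Their leading coefficients give $c^2=1$, so $c$ is constant. The remaining coefficients then give $R_{b1,b1}=1$ and $R_{b2,b2}=0$. ∎
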